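\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}

\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ue}{\underline{\varepsilon}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\tbh}{\tilde{\mathbf{h}}}

\title{A short proof of the joint ergodicity of Hardy field sequences}
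\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44; Secondary: 28D05, 05D10, 11B30.}
\keywords{Ergodic averages, joint ergodicity, Hardy fields}

\begin{document}

\begin{abstract}
Tsinas proved that Hardy field functions of polynomial growth give jointly ergodic sequences whenever their non-trivial linear combinations stay logarithmically away from rational polynomials. We give a short proof of this theorem and of the accompanying result on characteristic factors. The classical PET induction is stopped once all iterates are $O(t\log t)$. One round of differencing, with shifts of size $\sqrt N$, then turns them into approximately linear functions of bounded slope, which can be handled directly. No estimates for variable polynomials are needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since Furstenberg's work on Szemer\'edi's theorem \cite{Fu}, a central problem in ergodic theory has been to determine the limit in $L^2$ of averages such as
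\begin{equation}\label{average}
 \frac1N\sum_{n=1}^N T^{\floor{a_1(n)}}f_1\cdots T^{\floor{a_k(n)}}f_k .
\end{equation}
Here $T$ is an invertible measure preserving map of a probability space $(X,\mu)$ and the $f_i$ are bounded. We consider functions $a_i$ of polynomial growth from a Hardy field, for instance $t^{3/2}$, $t\log\log t$, $\log^2t$ or real polynomials. Frantzikinakis conjectured (\cite{Fr10}, \cite[Problem 23]{Fropen}) that under a natural independence condition the limit in ergodic systems is the product of the integrals, and Tsinas \cite{Ts} proved this. The purpose of this article is to give a much shorter proof.

\subsection{Statement of the problem and main results}

Throughout, $\HH$ is a Hardy field containing the logarithmico-exponential functions (see Section \ref{background}). In \cite{Ts} the field is also required to be closed under composition and inversion. We will not need this.

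\begin{definition}
A function $a\in\HH$ is 1-good if $|a(t)-p(t)|/\log t\to+\infty$ whenever $p$ is a real multiple of a polynomial with integer coefficients.
\end{definition}

\begin{theorem}[Tsinas]\label{main}
Suppose that $a_1,\dots,a_k\in\HH$ have polynomial growth and that all their non-trivial real linear combinations are 1-good. If $(X,\mu,T)$ is ergodic and $f_1,\dots,f_k\in L^\infty(\mu)$, then the averages \eqref{average} converge in $L^2(\mu)$ to $\int f_1\,d\mu\cdots\int f_k\,d\mu$.
\end{theorem}

Before \cite{Ts}, this was known under additional hypotheses on the growth rates of the $a_i$ or of their derivatives \cite{Fr10,BMR,Frjoint}. Later work has generalized it. Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST} treat commuting transformations, using simultaneous Taylor approximations, box seminorms and concatenation. Bergelson and Reilly \cite{BR} treat weighted averages, using equidistribution on nilmanifolds.

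\subsection{Characteristic factors and the case of weak-mixing systems}

Almost all of the work in \cite{Ts} goes into controlling \eqref{average} by a Host--Kra seminorm $\nnorm{\cdot}_s$. This is the part that we replace.

\begin{theorem}\label{factors}
For all positive integers $d,k$ there is $s=s(d,k)$ with the following property. Let $a_1,\dots,a_k\in\HH$ be $O(t^d)$, and suppose that the functions $a_i$ and $a_i-a_j$ $(i\ne j)$ dominate $\log t$. Then, in any system, the averages \eqref{average} tend to $0$ in $L^2(\mu)$ whenever $f_1,\dots,f_k\in L^\infty(\mu)$ and $\nnorm{f_i}_s=0$ for some $i$.
\end{theorem}

By telescoping, the Host--Kra factor $Z_{s-1}$ is characteristic for \eqref{average}. In particular, these averages converge to the product of the integrals in weak-mixing systems. Theorem \ref{factors} is proved in \cite{Ts} with $s$ depending on the functions, and it is suggested there that $s$ might be bounded in terms of $d$ and $k$.

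\subsection{General overview of the proof and organization of the paper}

Theorem \ref{main} is deduced from Theorem \ref{factors} in Section \ref{background}. As in \cite{Ts}, the deduction uses Frantzikinakis's joint ergodicity criterion and Boshernitzan's equidistribution theorem. The proof of Theorem \ref{factors} uses only the definition and monotonicity of the seminorms.

The standard approach to such estimates is Bergelson's PET induction \cite{Be}, which was adapted to non-polynomial iterates in \cite{BH,Fr10,BMR}. It repeatedly takes differences $b(t+m)-b(t)$ with $m$ fixed. As Tsinas points out, it fails for functions like $t\log\log t$, whose differences no longer dominate $\log t$. He therefore expands the iterates as polynomials of high degree on short intervals, and follows their variable coefficients through the induction. This calls for a careful choice of Taylor expansions, two changes of variables, a separate treatment of sums of polynomials and sub-linear functions, and seminorm estimates for polynomials in several variables.

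We avoid all of this by means of two observations. First, suppose that the function to be controlled is placed at the iterate $0$, and that we always difference with respect to an iterate of maximal degree. Then the classical induction cannot fail until \emph{every} iterate is $O(t\log t)$. Second, such iterates are linear, up to a bounded error, on intervals of length $\sqrt N$ near $N$. Shifts of this length therefore eliminate all the super-linear iterates at once, and they are long enough that the new iterates still move.

Accordingly, we prove one van der Corput inequality in Section \ref{sectionfactors} and apply it with three ranges of shifts:
\begin{center}
\begin{tabular}{lll}
Section & Iterates & Size of the shifts\\ \hline
\ref{linear} & approximately linear, with largest slope $\lambda=O(1)$ & about $1/|\lambda|$\\
\ref{tlogt} & $O(t\log t)$ & about $\sqrt N$\\
\ref{general} & of polynomial growth & bounded
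\end{tabular}
\end{center}
The Appendix contains the calculus facts that we use.

Several ingredients come from earlier work. Section \ref{linear} is a local version of the estimates for sub-linear iterates in \cite{Fr10} and \cite[Section 5]{Ts}. We take from \cite{Ts} the shifts of size $1/|\lambda|$ and the absorption of rounding errors into a supremum. Taylor expansion on short intervals is used in \cite{Fr10}, and the type in Section \ref{general} is Bergelson's. What is new is the stopping point of the induction, together with the argument of Section \ref{tlogt}.

\subsection*{Notational conventions}
We write $a\ll b$ or $a=O(b)$ if $|a|\le C|b|$ (eventually, for functions of $t$). Subscripts indicate what $C$ may depend on. We write $a\prec b$, and say that $b$ \emph{dominates} $a$, if $a/b\to0$. We set $[M]=\{1,\dots,M\}$, $e(x)=e^{2\pi ix}$ and $Tf=f\circ T$, and we let $\mathcal C$ denote complex conjugation. For $\ue\in\{0,1\}^r$ we put $|\ue|=\e_1+\dots+\e_r$. The symbol $\E$ denotes an average over a finite set. If $I\subset\R$ is a bounded interval, then $|I|$ is the number of integers in $I$, and $\E_{n\in I}$ is the average over them.

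\section{Background material}\label{background}

\subsection{Preliminaries on Hardy fields}

A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. Our field $\HH$ contains every germ built from $t$ and real constants by field operations, $\exp$ and $\log$. Each element of $\HH$ has a limit in $[-\infty,+\infty]$. Hence, for non-zero $b,c\in\HH$, either $b\ll c$ or $b\succ c$. We identify a germ with a representative defined on $[1,+\infty)$; the choice will never matter.

\begin{cited}[{\cite[Theorem 1.3]{Bo}}]\label{bosh}
Let $a\in\HH$ have polynomial growth. The sequence $a(n)$ is equidistributed modulo $1$ if and only if $a-p\succ\log t$ for every $p\in\Q[t]$.
\end{cited}

\subsection{Background in ergodic theory}

A \emph{system} $(X,\mu,T)$ is a standard probability space with an invertible measure preserving map. Standardness costs nothing, since \eqref{average} involves only the joint distribution of the functions $T^nf_i$. For $f\in L^\infty(\mu)$, the Host--Kra seminorms \cite{HK,HKbook} are given by
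\begin{equation}\label{seminorms}
 \nnorm f_1^2=\lim_{H\to\infty}\E_{|h|\le H}\int\bar f\cdot T^hf\,d\mu,\qquad
 \nnorm f_{s+1}^{2^{s+1}}=\lim_{H\to\infty}\E_{|h|\le H}\nnorm{\bar f\cdot T^hf}_s^{2^s}.
\end{equation}
They are $T$-invariant and satisfy $|\int f\,d\mu|\le\nnorm f_1\le\nnorm f_2\le\cdots$. The factor $Z_{s-1}$ is characterized by the property that $\nnorm f_s=0$ exactly when $f\perp L^2(Z_{s-1})$.

\begin{cited}[{\cite[Theorem 1.1]{Frjoint}}]\label{criterion}
Let $x_1(n),\dots,x_k(n)$ be integer sequences, and write $A_N=\E_{n\in[N]}\prod_iT^{x_i(n)}f_i$ for $f_1,\dots,f_k\in L^\infty(\mu)$. Assume that:
\begin{enumerate}
\item[i)] for every ergodic system there is $s$ such that $A_N\to0$ in $L^2(\mu)$ whenever $\nnorm{f_i}_s=0$ for some $i$;
\item[ii)] $\E_{n\in[N]}e(\sum_i\theta_ix_i(n))\to0$ for all $\theta_1,\dots,\theta_k\in[0,1)$ that are not all zero.
\end{enumerate}
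Then $A_N\to\prod_i\int f_i\,d\mu$ in $L^2(\mu)$, for every ergodic system and all $f_1,\dots,f_k\in L^\infty(\mu)$.
\end{cited}

\begin{proof}[Proof that Theorem \ref{main} follows from Theorem \ref{factors}]
Take $x_i(n)=\floor{a_i(n)}$. The functions $a_i$ and $a_i-a_j$ are 1-good, so they dominate $\log t$, and Theorem \ref{factors} gives i).

The verification of ii) is standard (compare \cite[Section 6]{Frjoint}). Write $e(\theta_i\floor x)=e(\theta_ix)\phi_i(x)$, where $\phi_i(x)=e(-\theta_i\{x\})$. Given $\e>0$, choose Fej\'er means $P_i$ of $\phi_i$ with $\int_0^1|\phi_i-P_i|<\e$, and note that $|P_i|\le1$. By Theorem \ref{bosh}, each $a_i(n)$ is equidistributed modulo $1$. Since $|\phi_i-P_i|$ is Riemann integrable, replacing every $\phi_i$ by $P_i$ changes the average in ii) by at most $k\e$ for large $N$. The result is a finite linear combination of averages of $e(\sum_i(\theta_i+m_i)a_i(n))$ with $m_i\in\Z$. Some $\theta_i$ is not an integer, so each of these phases is a non-trivial linear combination of the $a_i$. All these averages thus tend to $0$, by Theorem \ref{bosh} again.
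\end{proof}

\section{Characteristic factors for Hardy sequences}\label{sectionfactors}

From now on, all functions on $X$ are bounded by $1$. For a family $B=(b_1,\dots,b_k)$ of real functions on an interval $I$, define
\[
 \Lambda_I(f;B)=\sup_{g_1,\dots,g_k}\ \E_{n\in I}\Big|\int f\cdot\prod_{j=1}^kT^{\floor{b_j(n)}}g_j\,d\mu\Big|.
\]
For functions on $[1,+\infty)$, put $\Lambda(f;B)=\limsup_{N\to\infty}\Lambda_{[1,N]}(f;B)$. We regard $f$ as sitting at the iterate $b_0=0$, and we write $g_0=f$. Our main proposition is the following.

\begin{proposition}\label{mainprop}
For all positive integers $d,k$ there is $s=s(d,k)$ such that the following holds in every system. If $b_1,\dots,b_k\in\HH$ satisfy $\log t\prec b_j\ll t^d$ and $\nnorm f_s=0$, then $\Lambda(f;b_1,\dots,b_k)=0$.
\end{proposition}

Nothing is assumed about the differences $b_i-b_j$, which is convenient for the induction.

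\subsection{Two lemmas}

The first lemma disposes of bounded errors in the iterates.

\begin{lemma}\label{errors}
If $x_j,y_j$ are integers with $|x_j-y_j|\le K$ for $1\le j\le k$, then
\[
 \Big|\int f\prod_{j=1}^kT^{y_j}g_j\,d\mu\Big|\le\sum_{z\in\Z^k\cap[-K,K]^k}\Big|\int f\prod_{j=1}^kT^{x_j}(T^{z_j}g_j)\,d\mu\Big|.
\]
Consequently, $\Lambda_I(f;B)$ changes by a factor $O_{k,K}(1)$ if each member of $B$ is perturbed by at most $K$, or if we delete a member that lies within $K$ of another one.
\end{lemma}

\begin{proof}
The left side is the term $z=y-x$ of the sum. Averaging over $n$ gives the claim about perturbations. For the last claim, make the two members equal and multiply the corresponding functions $g_j$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{factors} follows from Proposition \ref{mainprop}]
Let $A_N$ be the average \eqref{average}, and suppose that $\nnorm{f_1}_s=0$; the other indices are symmetric. We have
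\[
 \norm{A_N}_2^2=\E_{n\in[N]}\int\overline{A_N}\prod_{j=1}^kT^{\floor{a_j(n)}}f_j\,d\mu .
\]
Composing with $T^{-\floor{a_1(n)}}$ and using Lemma \ref{errors}, we obtain
\[
 \norm{A_N}_2^2\ll_k\Lambda_{[1,N]}(f_1;-a_1,a_2-a_1,\dots,a_k-a_1),
\]
which tends to $0$.
\end{proof}

The second lemma is a van der Corput inequality with $r$ shifts, which eliminates the functions $g_1,\dots,g_r$. Its proof is the usual Cauchy--Schwarz argument for box norms (see, for example, \cite{Go}). For $\bh,\tbh\in\Z^r$ and $\ue\in\{0,1\}^r$, put $\sigma(\bh)=h_1+\dots+h_r$. Let $\bh^{\ue}$ be the vector whose $i$-th entry is $h_i$ if $\e_i=0$ and $\tilde h_i$ if $\e_i=1$.

\begin{lemma}\label{vdc}
Let $0\le r\le k$, let $J=\{0\}\cup\{r+1,\dots,k\}$, and let $Q$ be a finite non-empty set of positive integers. Suppose that the integers $x_j(n,\bh)$, where $0\le j\le k$, $n\in I\cap\Z$ and $\bh\in Q^r$, satisfy:
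\begin{enumerate}
\item[a)] $|x_j(n,\bh)-x_0(n,\bh)-b_j(n+\sigma(\bh))|\le K$ whenever $n+\sigma(\bh)\in I$;
\item[b)] for $1\le j\le r$, the number $x_j(n,\bh)$ does not depend on $h_j$.
\end{enumerate}
Then, with $g_0=f$,
\[
 \Lambda_I(f;B)^{2^r}\ll_{k,K}\frac{\max Q}{|I|}+\E_{\bh,\tbh\in Q^r}\ \sup_{g_{r+1},\dots,g_k}\ \E_{n\in I}\Big|\int\prod_{\ue\in\{0,1\}^r}\prod_{j\in J}T^{x_j(n,\bh^{\ue})}\mathcal C^{|\ue|}g_j\,d\mu\Big|.
\]
\end{lemma}

\begin{proof}
We may assume that $\max Q\le|I|$. Fix $g_1,\dots,g_k$ in the definition of $\Lambda_I(f;B)$. Replace $n$ by $n+\sigma(\bh)$ and keep only the terms with $n+\sigma(\bh)\in I$. This costs at most $r\max Q/|I|$. Now average over $\bh$, apply a) and Lemma \ref{errors}, and compose with $T^{x_0(n,\bh)}$. After replacing $g_1,\dots,g_k$ by suitable fixed translates, the original average is
\[
 \ll_{k,K}\frac{\max Q}{|I|}+\E_{n\in I}\ \E_{\bh\in Q^r}\Big|\int\prod_{j=0}^kT^{x_j(n,\bh)}g_j\,d\mu\Big|.
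\]
For fixed $n$, the inner average equals $\int\E_{\bh}F(\bh)G_1(\bh)\cdots G_r(\bh)\,d\mu$, where
\[
 F(\bh)=c(n,\bh)\prod_{j\in J}T^{x_j(n,\bh)}g_j,\qquad G_j(\bh)=T^{x_j(n,\bh)}g_j,
\]
and the $c(n,\bh)$ are constants of modulus $1$. By b), $G_j$ does not depend on $h_j$. We apply the Cauchy--Schwarz inequality $r$ times, the $j$-th application doubling $h_j$ and discarding $G_j$. This gives, pointwise on $X$,
\[
 \Big|\E_{\bh}F(\bh)G_1(\bh)\cdots G_r(\bh)\Big|^{2^r}\le\E_{\bh,\tbh}\prod_{\ue}\mathcal C^{|\ue|}F(\bh^{\ue}).
\]
Integrate, average over $n$ and use Jensen's inequality. Taking the absolute value of each integral removes the constants $c(n,\bh)$.
\end{proof}

\subsection{An example}

Let $B=(t^2,\ t\log\log t,\ \log^2t)$. One difference with respect to $t^2$, with a fixed shift $m\neq0$, produces up to bounded errors the family
\[
 t\log\log t,\quad\log^2t,\quad-2mt,\quad(t+m)\log\log t-2mt,\quad\log^2t-2mt .
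\]
All its members dominate $\log t$ and are $O(t\log t)$, so the PET induction stops here. A further fixed shift $h$ would turn $t\log\log t$ into roughly $h\log\log t$, which is almost constant for $t\in[N,2N]$. If instead $h$ has size $\sqrt N$, then $h\log\log t$ has slope about $1/(\sqrt N\log N)$ on this interval. That slope is bounded and much larger than $1/N$, which is what the next section requires.

\section{The approximately linear case}\label{linear}

\begin{definition}
Let $\eta>0$. A differentiable function $b$ is $\eta$-linear on $I$ with slope $\lambda$ if
\[
 |b'(t)-\lambda|\le\eta|\lambda|\ \text{ for all }t\in I\qquad\text{and}\qquad|\lambda|\,|I|\ge1/\eta .
\]
\end{definition}

Fix a positive integer $C$. Let $\omega_k(f,\eta)$ be the supremum of $\Lambda_I(f;b_1,\dots,b_k)$ over all intervals $I$ and all $b_1,\dots,b_k$ that are $\eta$-linear on $I$ with slopes in $[-C,C]$. This quantity is non-decreasing in $\eta$.

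\begin{proposition}\label{linearprop}
For every $k\ge0$ we have $\lim_{\eta\to0}\omega_k(f,\eta)\ll_{k,C}\nnorm f_{k+1}$.
\end{proposition}

\begin{proof}
We induct on $k$. For $k=0$ the claim is $|\int f\,d\mu|\le\nnorm f_1$. Let $k\ge1$, fix a positive integer $M$, and let $\eta\le1/M$. Take $I$ and $b_1,\dots,b_k$ as above, with slopes $\lambda_j$ ordered so that $|\lambda_1|$ is largest, and put $\lambda_0=0$. Set
\[
 q=\lceil1/|\lambda_1|\rceil,\qquad Q=\{q,2q,\dots,Mq\},\qquad U=(C+1)M .
\]
Then $1\le q|\lambda_1|\le C+1$, and so $\max Q/|I|\le U\eta$. If $h\in Q$ and $n,n+h\in I$, the mean value theorem gives
\[
 |b_j(n+h)-b_j(n)-h\lambda_j|\le\eta Mq|\lambda_1|\le C+1 .
\]
Thus Lemma \ref{vdc} applies with $r=1$, $K=C+4$ and
\[
 x_j(n,h)=\floor{b_j(n)}+\floor{h(\lambda_j-\lambda_1)} .
\]
In its conclusion, the two factors with a given $j\ge2$ combine into $T^{\floor{b_j(n)}}$ applied to a function that does not depend on $n$. Writing $u_h=\floor{-h\lambda_1}$, we get
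\[
 \Lambda_I(f;b_1,\dots,b_k)^2\ll_{k,C}U\eta+\E_{h,\tilde h\in Q}\Lambda_I\big(T^{u_h}f\cdot T^{u_{\tilde h}}\bar f;\,b_2,\dots,b_k\big).
\]
The $M$ integers $u_h$ are distinct and lie in $[-U,U]$. Hence
\[
 \omega_k(f,\eta)^2\ll_{k,C}U\eta+\E_{|u|,|v|\le U}\omega_{k-1}(T^uf\cdot T^v\bar f,\eta).
\]
The last average involves a finite set of functions that does not depend on $\eta$. Letting $\eta\to0$ and using the induction hypothesis, we find that
\[
 \lim_{\eta\to0}\omega_k(f,\eta)^2\ll_{k,C}\E_{|u|,|v|\le U}\nnorm{\bar f\cdot T^{u-v}f}_k\le2\E_{|h|\le2U}\nnorm{\bar f\cdot T^hf}_k .
\]
By H\"older's inequality and \eqref{seminorms}, the upper limit of the right side as $M\to\infty$ is at most $2\nnorm f_{k+1}^2$.
\end{proof}

\section{\texorpdfstring{The case of growth at most $t\log t$}{The case of growth at most t log t}}\label{tlogt}

\begin{proposition}\label{tlogtprop}
Let $B=(b_1,\dots,b_k)$ be functions in $\HH$ with $\log t\prec b_j\ll t\log t$. If $\nnorm f_{2^k}=0$, then $\Lambda(f;B)=0$.
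\end{proposition}

\begin{proof}
Implied constants in this proof depend only on $B$. Order the family so that $b_1,\dots,b_r\succ t$ and $b_{r+1},\dots,b_k\ll t$, where $0\le r\le k$. By Lemma \ref{growth},
\begin{equation}\label{derivatives}
 t^{-3/2}\prec b_i''\ll\frac1t\quad(1\le i\le r),\qquad\quad\frac1t\prec b_j'\ll1\ \text{ and }\ b_j''\ll\frac{b_j'}t\quad(r<j\le k).
\end{equation}
Fix $0<\delta<1/3$, and for real $N$ let $I_N=(N,(1+\delta^2)N]$. Every long initial interval is, apart from a bounded piece, a disjoint union of intervals $I_N$ with $N$ large. Therefore
\begin{equation}\label{localize}
 \Lambda(f;B)\le\limsup_{N\to\infty}\Lambda_{I_N}(f;B).
\end{equation}
From now on, $N$ is large in terms of $B$ and $\delta$.

\smallskip
\noindent\textbf{Step 1: Eliminating the super-linear functions.}
Let $H=\floor{\sqrt N}$ and $Q=[H]$. All the $b_j''$ are $O(1/t)$, so for $n\in I_N$ and $\bh\in Q^r$ Taylor's theorem gives
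\[
 b_j(n+\sigma(\bh))=b_j(n)+\sigma(\bh)b_j'(n)+O(1).
\]
Hence Lemma \ref{vdc} applies with $K=O(1)$ and
\[
 x_j(n,\bh)=\Big\lfloor b_j(n)+\sum_{i=1}^rh_i\big(b_j'(n)-b_i'(n)\big)\Big\rfloor .
\]
Compose the integral in its conclusion with $T^{-x_0(n,\bh)}$. The factor indexed by $(j,\ue)=(0,\underline0)$ becomes $f$. For every other $(j,\ue)\in J\times\{0,1\}^r$, the exponent becomes $\beta_{j,\ue}(n)+O(1)$, where
\[
 \beta_{j,\ue}(t)=b_j(t)+\sigma(\bh^{\ue})\,b_j'(t)+\sum_{i=1}^r\e_i(h_i-\tilde h_i)\,b_i'(t).
\]
Let $B_{\bh,\tbh}$ be the family of these $\ell=2^r(k-r+1)-1\le2^k-1$ functions. By Lemma \ref{errors},
\begin{equation}\label{step1}
 \Lambda_{I_N}(f;B)^{2^r}\ll\frac H{|I_N|}+\E_{\bh,\tbh\in[H]^r}\Lambda_{I_N}(f;B_{\bh,\tbh}).
\end{equation}

\smallskip
\noindent\textbf{Step 2: The new functions are approximately linear for most shifts.}
Fix $(j,\ue)\ne(0,\underline0)$ with $j\in J$, and put
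\[
 \lambda=b_j'(N)+\sum_{i=1}^r\e_i(h_i-\tilde h_i)b_i''(N),\qquad A=H\max_{i:\,\e_i=1}|b_i''(N)|,\qquad W=|b_j'(N)|+A,
\]
where $A=0$ if $\ue=\underline0$. Either $j>r$ or some $\e_i$ equals $1$, so \eqref{derivatives} gives
\begin{equation}\label{W}
 |\lambda|\ll W\ll1\qquad\text{and}\qquad NW\to\infty\ \text{ as }N\to\infty .
\end{equation}
By Lemma \ref{growth} ii), on $I_N$ each of the functions $b_j'$ and $b_1'',\dots,b_r''$ equals $1+O(\delta^2)$ times its value at $N$. Moreover, $\sigma(\bh^{\ue})b_j''(t)\ll HW/N$ on $I_N$, by \eqref{derivatives}. Thus
\begin{equation}\label{slope}
 |\beta_{j,\ue}'(t)-\lambda|\ll\delta^2W\qquad(t\in I_N).
\end{equation}

We claim that $|\lambda|\ge\delta W$ for all but a proportion $O(\delta)$ of the pairs $(\bh,\tbh)$. If $|b_j'(N)|\ge2kA$, then $|\lambda|\ge|b_j'(N)|/2\ge W/3$ for every pair. Otherwise $W\le(2k+1)A$. In this case choose $i$ attaining the maximum in $A$, and fix all the shifts except $h_i$. As $h_i$ runs through $[H]$, the number $\lambda$ runs through an arithmetic progression of step $A/H$. So $|\lambda|<\delta W$ for at most $1+2\delta WH/A\ll\delta H$ values of $h_i$, and the claim follows.

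When $|\lambda|\ge\delta W$, the right side of \eqref{slope} is at most $\delta|\lambda|$, and $|\lambda|\,|I_N|\gg\delta^3NW\to\infty$ by \eqref{W}. Hence there is an integer $C$, depending only on $B$, with the following property: for all but a proportion $O(\delta)$ of the pairs $(\bh,\tbh)$, every member of $B_{\bh,\tbh}$ is $C\delta$-linear on $I_N$ with slope in $[-C,C]$.

\smallskip
\noindent\textbf{Step 3: Finishing the proof.}
We bound the exceptional terms in \eqref{step1} by $1$ and let $N\to\infty$. In view of \eqref{localize}, this yields
\[
 \Lambda(f;B)^{2^r}\ll\delta+\omega_\ell(f,C\delta).
\]
Since $\nnorm f_{\ell+1}\le\nnorm f_{2^k}=0$, Proposition \ref{linearprop} shows that the right side tends to $0$ as $\delta\to0$.
\end{proof}

\section{The general case of Proposition \ref{mainprop}}\label{general}

\subsection{Degrees and types}

Fix $d$. For $-1\le i\le d$, consider the vector space
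\[
 V_i=\{b\in\HH:\ b\ll t^i\log t\}.
\]
For $b\in V_d$, let $\deg b$ be the least $i\ge-1$ with $b\in V_i$. Functions of degree $-1$ tend to $0$, and Proposition \ref{tlogtprop} deals with degrees at most $1$. By Lemma \ref{growth} i), differentiation maps $V_i$ into $V_{i-1}$ for $i\ge0$, and it maps $V_{-1}$ into itself.

To stay inside $\HH$, we replace translation by $m\in\Z$ with the linear operator
\[
 S_mb=b+mb'+\dots+\frac{m^d}{d!}b^{(d)}\qquad(b\in V_d).
\]
Since $b^{(d+1)}\to0$, we have $S_mb(t)=b(t+m)+o(1)$. Also, $S_mb-b\in V_{i-1}$ whenever $b\in V_i$ and $i\ge0$.

Repeated members do not affect $\Lambda$, so we now treat families as sets. A finite non-empty set $B\subset V_d$ is \emph{admissible} if all its members dominate $\log t$. We write $B_0=B\cup\{0\}$. A \emph{pivot} of $B$ is a member $p$ of maximal degree. The \emph{type} of $(B,p)$ is the vector $(w_d,\dots,w_0)$, where $w_i$ is the number of non-zero classes of $V_i/V_{i-1}$ that contain a function $b-p$ with $b\in B_0$. Its entries are at most $|B|$. We order types lexicographically, which is a well-ordering.

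\subsection{The PET induction}

Given an admissible set $B$, a pivot $p$ and $m\in\Z$, define
\[
 B^m=\big\{b,\ \ p+S_m(b-p)\ :\ b\in B_0,\ b-p\notin V_{-1}\big\}\setminus\{0\}.
\]
This set has at most $2|B|$ members.

\begin{lemma}\label{pet}
Suppose that $\deg p\ge2$. There is a finite set $E\subset\Z$ such that:
\begin{enumerate}
\item[i)] for $m\notin E$, the set $B^m$ is admissible;
\item[ii)] for $m\notin E$, it has a pivot $\tilde p$ for which $(B^m,\tilde p)$ has smaller type than $(B,p)$;
\item[iii)] if $\Lambda(f;B^m)=0$ for all $m\notin E$, then $\Lambda(f;B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Since $p\succ t\log t$, we have $p'\succ\log t$. For $b\in B_0$, the mean value theorem and Lemma \ref{growth} ii) give
\begin{align*}
 \big(p+S_m(b-p)\big)(t)&=b(t+m)-\big(p(t+m)-p(t)\big)+o(1)\\
 &=(1+o(1))\,b(t)-(m+o(1))\,p'(t).
\end{align*}
Let $E$ be the set of integers that equal $\lim b/p'$ for some $b\in B_0$. For $m\notin E$, the function above is $\gg p'$, so it dominates $\log t$. Taking $b=0$ shows that $B^m$ is non-empty.

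ii) Consider the functions $c-p$ with $c\in B^m\cup\{0\}$. They are the functions $b-p$ and $S_m(b-p)$ with $b\in B_0$ and $b-p\notin V_{-1}$. Hence they all have non-negative degree, and they occupy exactly the classes counted by the type of $(B,p)$. Let $i$ be the least of their degrees.

We choose a pivot $\tilde p$ of $B^m$ with $\deg(\tilde p-p)=i$, as follows. If $i<\deg p$, take any $\tilde p\in B^m\cup\{0\}$ with $\deg(\tilde p-p)=i$. Then $\deg\tilde p=\deg p$, so $\tilde p$ is a pivot. If $i=\deg p$, then every $c-p$ has degree $i$, and any pivot will do.

Passing from $c-p$ to $c-\tilde p$ does not change the classes of degree greater than $i$. It translates the classes of degree $i$ by a fixed class, and one of them becomes zero. So $w_d,\dots,w_{i+1}$ are unchanged and $w_i$ decreases by one.

iii) By Lemma \ref{errors}, we may delete from $B$ every $b\neq p$ with $b-p\in V_{-1}$; this does not change $B^m$. Write $B=\{b_1,\dots,b_k\}$ with $b_1=p$. Apply Lemma \ref{vdc} with $I=[1,N]$, $r=1$, $Q=[M]$, $K=2$ and
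\[
 x_j(n,h)=\floor{(b_j-p)(n+h)} .
\]
In the term indexed by $h,\tilde h$, compose with $T^{-x_0(n,h)}$ and replace $n$ by $n-h$, at a cost of $O(M/N)$. Put $m=\tilde h-h$. One factor becomes $f$. Up to bounded errors, the exponents of the others are
\[
 b_j(n)\quad(2\le j\le k)\qquad\text{and}\qquad p(n)+(b_j-p)(n+m)\quad(0\le j\le k,\ j\ne1).
\]
If $m\notin E$, these are the members of $B^m$, again up to bounded errors. By Lemma \ref{errors} and our assumption, the term then tends to $0$ as $N\to\infty$. The remaining terms are at most $1$, and they form a proportion at most $|E|/M$ of all terms. Hence $\Lambda(f;B)^2\ll_k|E|/M$, and we let $M\to\infty$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
We prove the following statement by induction on the type $w$. For every $k$ there is an integer $s_{w,k}$ such that $\Lambda(f;B)=0$ whenever $\nnorm f_{s_{w,k}}=0$ and $B$ is an admissible set with at most $k$ members and with a pivot $p$ for which $(B,p)$ has type $w$.

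Let $s_{w,k}$ be the largest among $2^k$ and the numbers $s_{\tilde w,2k}$, where $\tilde w$ runs over the finitely many types smaller than $w$ whose entries are at most $2k$. If $\deg p\le1$, then Proposition \ref{tlogtprop} gives $\Lambda(f;B)=0$. If $\deg p\ge2$, then parts i) and ii) of Lemma \ref{pet} and the induction hypothesis give $\Lambda(f;B^m)=0$ for all $m\notin E$. Part iii) then gives $\Lambda(f;B)=0$.

Finally, let $s(d,k)$ be the maximum of $s_{w,k}$ over the finitely many types whose entries are at most $k$.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{factors}.

\appendix
\section{Some properties of Hardy sequences}

The following facts are well known.

\begin{lemma}\label{growth}
Let $b,c\in\HH$ with $c\ne0$.
\begin{enumerate}
\item[i)] If $b\ll c$ and $|c|$ tends to $0$ or to $+\infty$, then $b'\ll c'$. If $b\succ c$ and $|c|\to+\infty$, then $b'\succ c'$.
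\item[ii)] If $t^{-D}\ll c\ll t^D$ for some $D$, then $c'\ll c/t$. Moreover, $c(u)=(1+O_c(\rho))\,c(t)$ when $t$ is large and $|u-t|\le\rho t$ with $0\le\rho\le1/2$.
\item[iii)] If $t\prec b\ll t\log t$, then $t^{-3/2}\prec b''\ll1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The ratio $b'/c'$ lies in $\HH$, so it has a limit. By L'H\^opital's rule, this limit equals $\lim b/c$.

ii) In the same way, $tc'/c$ has a limit, which equals $\lim\log|c(t)|/\log t\in[-D,D]$. Integrating the bound $c'/c\ll1/t$ from $t$ to $u$ gives the second claim.

iii) Part i) gives $1\prec b'\ll\log t$ and then $b''\ll1/t$. If $b''\ll t^{-3/2}$, then $b'$ would be bounded. Hence $b''\succ t^{-3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} V. Bergelson. Weakly mixing PET. \emph{Ergodic Theory Dynam. Systems} \textbf{7} (1987), 337--349.

\bibitem{BH} V. Bergelson and I. J. H\aa land Knutson. Weak mixing implies weak mixing of higher orders along tempered functions. \emph{Ergodic Theory Dynam. Systems} \textbf{29} (2009), 1375--1416.

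\bibitem{BMR} V. Bergelson, J. Moreira and F. K. Richter. Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications. \emph{Adv. Math.} \textbf{443} (2024), 109597.

\bibitem{BR} V. Bergelson and M. Reilly. Weighted averages and applications to sets of multiple recurrence. Preprint (2026), arXiv:2609.16554.

\bibitem{Bo} M. Boshernitzan. Uniform distribution and Hardy fields. \emph{J. Anal. Math.} \textbf{62} (1994), 225--240.

\bibitem{DKKST} S. Donoso, A. Koutsogiannis, B. Kuca, W. Sun and K. Tsinas. Seminorm estimates and joint ergodicity for pairwise independent Hardy sequences. arXiv:2410.15130.

\bibitem{Fr10} N. Frantzikinakis. Multiple recurrence and convergence for Hardy sequences of polynomial growth. \emph{J. Anal. Math.} \textbf{112} (2010), 79--135.

\bibitem{Fropen} N. Frantzikinakis. Some open problems on multiple ergodic averages. \emph{Bull. Hellenic Math. Soc.} \textbf{60} (2016), 41--90.

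\bibitem{Frjoint} N. Frantzikinakis. Joint ergodicity of sequences. \emph{Adv. Math.} \textbf{417} (2023), 108918.

\bibitem{Fu} H. Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Anal. Math.} \textbf{31} (1977), 204--256.

\bibitem{Go} W. T. Gowers. Hypergraph regularity and the multidimensional Szemer\'edi theorem. \emph{Ann. of Math.} \textbf{166} (2007), 897--946.

\bibitem{HK} B. Host and B. Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} \textbf{161} (2005), 397--488.

\bibitem{HKbook} B. Host and B. Kra. \emph{Nilpotent Structures in Ergodic Theory}. Mathematical Surveys and Monographs 236, American Mathematical Society, 2018.

\bibitem{Ts} K. Tsinas. Joint ergodicity of Hardy field sequences. \emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 3191--3263. arXiv:2109.07941.

\end{thebibliography}

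\end{document}
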